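\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\RT}{\mathbb{R}^{3}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}\otimes\mathcal{R}}
\newcommand{\rr}{\mathbf{r}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The optimal regular set]{The optimal regular set for perturbations of large solutions to the Navier--Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be a strong solution of the Navier--Stokes equation with
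$\|w\|^r_{L^r_tL^q_x}\le\K$, $2/r+3/q=1$. We show that a perturbation of
its datum of size $\varepsilon\le e^{-C(1+\K)}$ in $L^2(|x|^{-1}dx)$
produces suitable weak solutions that are regular above a paraboloid of
aperture $e^{-C(1+\K)}\varepsilon^{-4}$, and we give the corresponding
result in weighted $L^p$ spaces. The two solutions may share any smooth
force. In this class both the power of $\varepsilon$ and the exponential
dependence on $\K$ are optimal. They are optimal also without force,
provided that a Type~I singularity exists.
\end{abstract}

\maketitle

\section{Introduction and main results}

Our subject is the Cauchy problem on $(0,T)\times\RT$, $0<T\le\infty$,
\begin{equation}\label{NS}
\left\{
\begin{array}{rcl}
\partial_t u+(u\cdot\nabla)u-\Delta u&=&-\nabla P+f\\
\nabla\cdot u&=&0\\
u|_{t=0}&=&u_0
\end{array}\right.
\end{equation}
for the velocity $u$ and the pressure $P$ of an incompressible fluid of
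unit viscosity. The force $f$ is smooth for $t>0$. Our regularity
theorems are new already for $f=0$, and their constants do not depend on
$f$. We write $H^\infty=\bigcap_m H^m(\RT)$ and
$\langle x\rangle=(1+|x|^2)^{1/2}$. The \emph{energy class} is
$L^\infty_tL^2_x\cap L^2_t\dot H^1_x$ on bounded time intervals.

Let first $f=0$. Every divergence free datum in $L^2$ has a global weak
solution \cite{Ler}, and data that are small in a critical space have a
global smooth one \cite{Kato,KT}. A large global smooth solution remains
smooth under small perturbations of its datum in $H^1$, $L^3$, Besov
spaces or $BMO^{-1}$ \cite{PRST,Kaw,GIP,ADT}. All these norms are
translation invariant. Caffarelli, Kohn and Nirenberg
\cite[Theorem D]{CKN} found that smallness in a norm which has the right
scaling around a single point still gives regularity in part of
space-time.

\begin{definition}
A point of $(0,T)\times\RT$ is \emph{regular} for $u$ if $u$ is
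essentially bounded near it, and \emph{singular} otherwise. A set is
regular if it contains no singular point. The paraboloid with vertex
$\bar x$ and \emph{aperture} $\alpha$ is
\[
\Pi_{\alpha,\bar x}:=\{(t,x)\in(0,T)\times\RT:\ |x-\bar x|^2<\alpha t\}.
\]
\end{definition}

\begin{definition}\label{def:ref}
A couple $(r,q)$ is \emph{admissible} if $2\le r<\infty$ and
$2/r+3/q=1$. Given such a couple, a \emph{reference solution of size}
$\K$ is a solution $(w,P_w)$ of \eqref{NS} that is smooth on
$(0,T)\times\RT$, attains its datum $w_0$ in $L^2_{loc}$, and satisfies
$\int_0^T\|w(t)\|_{L^q}^r\,dt\le\K$.
\end{definition}

D'Ancona and Luc\`a extended the theorem of \cite{CKN} from the rest
state to large reference solutions. Suitable weak solutions are defined
in Section~\ref{sec:prelim}.

\begin{theorem}[{\cite[Theorem 1.2]{DL}}]\label{thm:DL}
Let $f=0$ and $T=\infty$. For every admissible couple there is $\delta>0$
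with the following property. Let $w$ be a reference solution of size $\K$
with $w_0\in L^2(|x-x'|^{-1}dx)$ for some $x'$, and let $u$ be a suitable
weak solution, both in the energy class. If
$\varepsilon:=\||x-\bar x|^{-1/2}(u_0-w_0)\|_{L^2}\le\delta e^{-\K/\delta}$,
then $\Pi_{\delta,\bar x}$ is regular for $u$.
\end{theorem}

Here the aperture stays small however small $\varepsilon$ is. An aperture
of order $\sqrt{\log(1/\varepsilon)}$ was obtained in \cite{DL2} for
$w=0$, and in \cite[Theorem 6.1]{DL} for small $\K$. For $w=0$, Kang,
Miura and Tsai \cite[Theorem 1.3]{KMT} reached the aperture
$c\,\varepsilon^{-4}$, with $\varepsilon^2$ replaced by the smaller
quantity $\sup_\rho\rho^{-1}\int_{B(\bar x,\rho)}|u_0|^2$; see also
\cite{KMT2}. We know of no improvement of Theorem~\ref{thm:DL} for large
$w$, and of no upper bound for the aperture. This paper gives a lower and
an upper bound of the same form. We use the following class of solutions.

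\begin{definition}\label{def:pert}
A suitable weak solution $(u,P_u)$ with the same force as $w$ is a
\emph{perturbation of} $w$ if, for $v:=u-w$ and every $T'<T$,
\[
\langle x\rangle^{-1}v\in L^\infty(0,T';L^2),\qquad
\langle x\rangle^{-1}\nabla v\in L^2(0,T';L^2),
\]
and, up to a function of time,
\begin{equation}\label{press}
P_u-P_w=\RR\cdot(v\otimes v+2\,v\otimes w),
\end{equation}
where $\mathcal R$ is the vector of Riesz transforms. We write
$v_0:=u_0-w_0$.
\end{definition}

These conditions involve no smallness, and they hold automatically in the
setting of Theorem~\ref{thm:DL}. Our main result is the following.

\begin{theorem}\label{thm:main}
For every admissible couple there is $\delta>0$ with the following
property. Let $w$ be a reference solution of size $\K$ and $u$ a
perturbation of $w$. Let $2\le p<3$, $\bar x\in\RT$,
$0<\varepsilon\le\delta e^{-\K/\delta}$, and assume
\begin{equation}\label{small}
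\||x-\bar x|^{1-3/p}v_0\|_{L^p}\le\varepsilon .
\end{equation}
Then $\Pi_{\alpha,\bar x}$ is regular for $u$, with
\begin{equation}\label{aperture}
\alpha=\Big(\frac{\delta e^{-\K/\delta}}{\varepsilon}\Big)^{\frac{2p}{3-p}} .
\end{equation}
For $p=2$, \eqref{small} can be weakened to
$\sup_{\rho>0}\rho^{-1}\int_{B(\bar x,\rho)}|v_0|^2\le\varepsilon^2$.
\end{theorem}

For $p=2$ the aperture is of order $\varepsilon^{-4}$ around every
reference solution, whatever its size. Since $\delta$ does not depend on
$p$, for fixed $\varepsilon<\delta e^{-\K/\delta}$ the aperture grows
exponentially in $1/(3-p)$. The growth obtained for $w=0$ in
\cite[Theorem 1.3]{DL} is logarithmic. Theorem~\ref{thm:main} follows
from a criterion for the regularity of a single point.

\begin{theorem}\label{thm:point}
Let $w$ and $u$ be as above. For $\delta=\delta(r,q)>0$ small enough, a
point $(t,x)\in(0,T)\times\RT$ is regular for $u$ whenever
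\begin{equation}\label{E}
\E(t,x):=\sqrt t\int_{\RT}\frac{|v_0(y)|^2}{t+|x-y|^2}\,dy\le\delta e^{-\K/\delta}.
\end{equation}
\end{theorem}

In the second part of the paper we show that these statements are sharp.
Fix an admissible couple. Let $\alpha_*(\K,\varepsilon,p)\in[0,\infty]$
be the supremum of the apertures $\alpha$ such that $\Pi_{\alpha,\bar x}$
is regular for all $T$, $f$, all reference solutions of size $\K$, and
all perturbations satisfying \eqref{small}. Let
$\alpha_*^0\ge\alpha_*$ be the same quantity with $f=0$ only.

\begin{theorem}\label{thm:opt}
For every $\K>0$ there is a finite $\Lambda=\Lambda(\K)$ such that, for
all $2\le p<3$,
\begin{equation}\label{upper}
\alpha_*\le\Big(\frac{\Lambda}{\varepsilon}\Big)^{\frac{2p}{3-p}}
\quad\text{if }\varepsilon<\Lambda,
\qquad\qquad
\alpha_*=0\quad\text{if }\varepsilon\ge\Lambda .
\end{equation}
There are $c,\K_0>0$ such that $\Lambda(\K)=e^{-c\K}$ works for
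$\K\ge\K_0$. In the examples $T=\infty$, the data are in $H^\infty$, and
the force is in $C^\infty([0,\infty);H^\infty)$ and vanishes for large
$t$.
\end{theorem}

Thus the exponent in \eqref{aperture} is optimal for every $\K>0$ and
every $p$. For large $\K$, the threshold $\delta e^{-\K/\delta}$ is
optimal up to the constant in the exponent. The kernel in \eqref{E} is
optimal as well.

\begin{theorem}\label{thm:kernel}
Let $\K>0$, and let $\kappa\ge0$ be a bounded measurable function on
$[0,\infty)$ with $\rho^2\kappa(\rho)\to0$ as $\rho\to\infty$. There are
smooth compactly supported forces $f_n$, global reference solutions $w_n$
of size $\K$ with zero data, and perturbations $u_n$ of $w_n$ with data
in $H^\infty$, such that $(1,0)$ is singular for $u_n$ and
$\int\kappa(|y|)\,|u_n(0,y)|^2dy\to0$.
\end{theorem}

Any finite upper bound on the aperture requires a singular solution.
Theorems~\ref{thm:opt} and \ref{thm:kernel} use the recent blowup theorem
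with smooth force of OpenAI \cite{OAI}, reproved by Lei and Ren
\cite{LR}. The regularity theorems do not use it. For $f=0$ we obtain
optimality only conditionally.

\begin{theorem}\label{thm:unforced}
Suppose that \eqref{NS} with $f=0$ has a solution
$U\in C^\infty([0,T_*);H^\infty)$, $T_*<\infty$, that is unbounded near a
point $(T_*,x_*)$. Then $\alpha_*^0$ satisfies \eqref{upper} with
$\Lambda$ independent of $\K$. If moreover
\begin{equation}\label{typeI}
\|U(t)\|_{L^q}\le M(T_*-t)^{-1/r}\qquad(0\le t<T_*)
\end{equation}
for some $M$, then $\alpha_*^0$ satisfies \eqref{upper} with
$\Lambda=e^{-c\K}$ for some $c>0$ and all large $\K$.
\end{theorem}

For $(r,q)=(2,\infty)$, \eqref{typeI} is the usual Type~I condition.
According to \cite[Section 1.3]{LR}, Alp\"oge and Buckmaster have
announced an unforced Type~I blowup from smooth data. We do not assume
this result. The examples for the last assertion of
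Theorem~\ref{thm:unforced} have $T<\infty$. We do not know whether the
exponential is necessary for unforced reference solutions that are global
in time.

Several ingredients come from earlier work. Backward caloric test
functions in the local energy inequality are used in \cite{CKN}. Energy
estimates with the decay $|x|^{-2}$ of \eqref{E} are due to
Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL} and to Bradshaw,
Kukavica and Tsai \cite{BKT}; see \cite{Lem2} for weak-strong uniqueness
in such spaces. The exponential amplification in Theorem~\ref{thm:opt}
comes from the unstable mode of Albritton, Bru\'e and Colombo \cite{ABC},
combined with a trick of Golovkin revived by Dolce and Mescolini
\cite{DM}. Cao, Chi and Nie \cite{CCN} inserted the solution of
\cite{OAI} into a given flow by cutting off a vector potential. What we
add is to make this insertion in a fast moving frame. The force then
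creates a singularity in one solution and leaves a second one almost at
rest.

Section~\ref{sec:appl} states two applications, and
Section~\ref{sec:prelim} collects the tools. Theorems~\ref{thm:main} and
\ref{thm:point} are proved in Section~\ref{sec:proof}, through the more
general Theorem~\ref{thm:gen}, and the applications in
Section~\ref{sec:applproof}. Section~\ref{sec:opt} contains the proofs of
Theorems~\ref{thm:opt}--\ref{thm:unforced}.

\section{Applications: large perturbations and infinite energy}\label{sec:appl}

\subsection{Perturbations of any size}
If the perturbation is not small, the singular points inside a paraboloid
are still confined to a compact time interval. For $w=0$ compare
\cite{KMT,BKT}.

\begin{proposition}\label{prop:large}
Let $w$ be a reference solution of size $\K$ with $T=\infty$, and let $u$
be a perturbation of $w$.
\begin{enumerate}
\item If $|x-\bar x|^{-1/2}v_0\in L^2$, then for every $\alpha>0$ there
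are $0<t_1<t_2<\infty$ such that
$\Pi_{\alpha,\bar x}\setminus\{t_1\le t\le t_2\}$ is regular.
\item If $v_0\in L^2$, then the set
$\{t>\delta^{-2}e^{2\K/\delta}\|v_0\|_{L^2}^4\}$ is regular.
\end{enumerate}
\end{proposition}

\subsection{2D solutions and Beltrami fields}
Definition~\ref{def:ref} does not ask for finite energy, so it covers the
following examples from \cite[Section 2]{DL}.

\begin{proposition}\label{prop:inf}
Let $f=0$ and $(r,q)=(2,\infty)$. Let $w$ be either a two dimensional
solution with datum in $L^1\cap L^2(\mathbb R^2)$, viewed as a field on
$\RT$, or $w=e^{-\beta^2t}w_0$ with $w_0\in L^\infty$ and
$\curl w_0=\beta w_0$, $\beta\ne0$. Every divergence free $u_0$ with
$u_0-w_0\in L^2$ has a global suitable weak solution to which
Theorem~\ref{thm:main} and Proposition~\ref{prop:large} apply, with
$\K=\|w\|^2_{L^2_tL^\infty_x}<\infty$.
\end{proposition}

\section{Set up and preliminaries}\label{sec:prelim}

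\subsubsection*{Suitable solutions}
We call $(u,P)$ a \emph{suitable weak solution} if
$u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ and $P\in L^{3/2}$ on compact
subsets of $(0,T)\times\RT$, the equations in \eqref{NS} hold in the
sense of distributions, $u(t)\to u_0$ in $L^2_{loc}$ as $t\to0$, and
\begin{equation}\label{LEI}
(\partial_t-\Delta)|u|^2+2|\nabla u|^2+\nabla\cdot\big((|u|^2+2P)u\big)\le2f\cdot u
\end{equation}
in the sense of distributions.

If $u_0\in L^2$ is divergence free and $f\in L^1_tL^2_x$, Leray's
construction gives a global suitable weak solution in the energy class
\cite{CKN}, \cite[Chapter 30]{Lem}. By weak-strong uniqueness it agrees
with a solution in $C^\infty_tH^\infty_x$ as long as the latter exists.
In the energy class $\nabla P=(I-\mathbb P)(f-\nabla\cdot(u\otimes u))$,
where $\mathbb P$ is the Leray projection. Hence \eqref{press} holds for
two such solutions with the same force.

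The equation, the size $\K$, and Definition~\ref{def:pert} are invariant
under
\begin{equation}\label{scaling}
u\mapsto\ell u(\ell^2t,x_0+\ell x),\qquad
f\mapsto\ell^3f(\ell^2t,x_0+\ell x),
\end{equation}
and $\E$ is unchanged at corresponding points.

The next lemma is the local form of \cite[Lemma 7.1]{DL}; the force drops
out. It is proved in the Appendix.

\begin{lemma}\label{lem:LEI}
Let $w$ be a smooth solution and $u$ a suitable weak solution with the
same force. Put $v=u-w$, $P=P_u-P_w$. For every smooth $\psi\ge0$ with
bounded support in space, and almost all $0<s_1<s_2<T$,
\begin{multline}\label{PLEI}
\Big[\int|v|^2\psi\Big]_{s_1}^{s_2}+2\int_{s_1}^{s_2}\!\!\int|\nabla v|^2\psi
\le\int_{s_1}^{s_2}\!\!\int|v|^2(\psi_t+\Delta\psi)\\
+\int_{s_1}^{s_2}\!\!\int\big(|v|^3+2|P||v|+3|v|^2|w|\big)|\nabla\psi|
+2|v||\nabla v||w|\psi .
\end{multline}
Any function of time may be subtracted from $P$.
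\end{lemma}

\subsubsection*{Regularity properties}
Let $Q^*_\rho(t,x):=(t-\frac78\rho^2,t+\frac18\rho^2)\times B(x,\rho)$.

\begin{lemma}[{\cite[Proposition 2]{CKN}}]\label{lem:CKN}
There is an absolute constant $\varepsilon^*>0$ such that $(t,x)$ is
regular for a suitable weak solution $u$ if
\[
\limsup_{\rho\to0}\frac1\rho\iint_{Q^*_\rho(t,x)}|\nabla u|^2<\varepsilon^* .
\]
\end{lemma}

In \cite{CKN} the force is divergence free. This is no restriction here,
because locally the gradient part of a smooth force can be moved into the
pressure.

\subsubsection*{Weights}
For $\theta>0$ and $y\in\RT$ set
\begin{equation}\label{weights}
d:=(\theta+|y|^2)^{1/2},\qquad h:=\frac1{d(1+d)},\qquad m:=\frac{h^{1/2}}{d}.
\end{equation}

\begin{lemma}\label{lem:weights}
With a constant $C$ independent of $\theta$, for all tensor fields $F$,
\[
\|h^{1/2}\,\RR\cdot F\|_{L^2}\le C\|h^{1/2}F\|_{L^2},\qquad
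\|m\,\RR\cdot F\|_{L^{6/5}}\le C\|mF\|_{L^{6/5}} .
\]
\end{lemma}

The proof is in the Appendix. Together with the estimates of
Subsection~\ref{step2}, this lemma gives a meaning to the right hand side
of \eqref{press}.

\section{Proof of the main Theorem \ref{thm:main}}\label{sec:proof}

The Serrin norm of $w$ enters only through a bound for the multiplication
by $w$. We therefore prove the following statement, in which
Definition~\ref{def:pert} is used verbatim.

\begin{theorem}\label{thm:gen}
There is an absolute constant $\delta_0>0$ with the following property.
Let $w$ be a smooth solution on $(0,T)\times\RT$ that attains its datum
in $L^2_{loc}$. Assume that, for some nonnegative
$k\in L^1_{loc}([0,T))$ and almost every $s$,
\begin{equation}\label{form}
\|\,|w(s)|\,g\|_{L^2}^2\le\delta_0\|\nabla g\|_{L^2}^2+k(s)\|g\|_{L^2}^2
\qquad\text{for all }g\in H^1 .
\end{equation}
Let $u$ be a perturbation of $w$. Then $(t,x)\in(0,T)\times\RT$ is
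regular for $u$ if
\[
\E(t,x)\le\delta_0\exp\Big(-\frac1{\delta_0}\int_0^tk(s)\,ds\Big).
\]
\end{theorem}

By the Sobolev and Hardy inequalities, \eqref{form} also allows $w$ to
contain a part that is small in $L^\infty_tL^3_x$, or bounded by a small
multiple of $|x|^{-1}$.

\subsubsection*{Idea of the proof}
In \cite{CKN,DL} the energy inequality is tested with $|x-\xi t|^{-1}$,
whose pole travels from the vertex of the paraboloid to the point under
study. The motion of the pole produces the term that limits the aperture.
We place the pole directly at the point under study, and use a strict
supersolution of the backward heat equation. Its defect gives a Hardy
term on the good side of the inequality. All remaining terms are then
controlled by unweighted Sobolev inequalities.

\medskip
In the next four subsections $c$ and $C$ are positive absolute constants,
independent of $\delta_0$.

\subsection{First step: the test function}

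\begin{lemma}\label{lem:test}
There is a smooth function $\phi(\theta,y)$ on $(0,\infty)\times\RT$ such
that
\[
c\,h\le\phi\le C\,h,\qquad|\nabla\phi|\le C\,\frac hd,\qquad
(\partial_\theta-\Delta)\phi\ge c\,\frac h{d^2}.
\]
\end{lemma}

\begin{proof}
Let $\Gamma(\mu,y)=(4\pi\mu)^{-3/2}e^{-|y|^2/4\mu}$ and
\[
\phi(\theta,y):=\int_0^\infty\Gamma(\theta+\mu,y)
\Big(1+\frac\theta{\theta+\mu}\Big)\frac{d\mu}{\sqrt{1+\mu}} .
\]
We have $\Gamma(\theta+\mu,y)\le C(\mu+d^2)^{-3/2}$ and
$|\nabla\Gamma(\theta+\mu,y)|\le C(\mu+d^2)^{-2}$. Bounding
$(1+\mu)^{-1/2}$ either by $1$ or by $\mu^{-1/2}$ gives
$\phi\le C\min(d^{-1},d^{-2})$ and
$|\nabla\phi|\le C\min(d^{-2},d^{-3})$. These are the upper bounds. Next,
\[
(\partial_\theta-\Delta)\phi=\int_0^\infty\Gamma(\theta+\mu,y)
\frac\mu{(\theta+\mu)^2}\frac{d\mu}{\sqrt{1+\mu}} .
\]
For $d^2\le\mu\le2d^2$ we have $\Gamma(\theta+\mu,y)\ge cd^{-3}$,
$\mu/(\theta+\mu)^2\ge cd^{-2}$ and $\sqrt{1+\mu}\le C(1+d)$. Restricting
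both integrals to this range gives the lower bounds.
\end{proof}

\subsection{Second step: the nonlinear terms}\label{step2}
By \eqref{scaling} we may assume $(t,x)=(1,0)$. Put $K:=\int_0^1k$. Let
$0<\rho<1$ be so small that $\tau:=1+\rho^2<T$ and
$\int_0^\tau k\le K+1$. We consider times $0\le s\le S:=1+\rho^2/8$, and
evaluate $d,h,m,\phi$ at $\theta=\tau-s\in[\frac78\rho^2,2]$. Define
\[
g:=h^{1/2}v,\qquad a(s):=\int h|v|^2\,dy,\qquad
\D(s):=\int h\Big(|\nabla v|^2+\frac{|v|^2}{d^2}\Big)dy,
\]
where $a(0)$ is computed with $v_0$. For fixed $\rho$ the weight $h$ is
comparable to $\langle y\rangle^{-2}$, so $a\in L^\infty(0,S)$ and
$\D\in L^1(0,S)$. Uniformly in $\rho$ we have $a(0)\le C\E(1,0)$. Since
$|\nabla h|\le2h/d$,
\begin{equation}\label{gbounds}
\|g\|_{L^2}^2=a,\qquad\|g/d\|_{L^2}^2\le\D,\qquad
\|\nabla g\|_{L^2}^2\le2\D,\qquad\|g\|_{L^6}^2\le C\D .
\end{equation}

Write $P=P_1+P_2$, with $P_1=\RR\cdot(v\otimes v)$ and
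$P_2=2\,\RR\cdot(v\otimes w)$. We have
$m|v|^2=(1+1/d)^{1/2}|g|^2\le(1+d^{-1/2})|g|^2$. By H\"older's inequality
and \eqref{gbounds},
\begin{align*}
\|m|v|^2\|_{L^{6/5}}
&\le\|g\|_{L^2}^{3/2}\|g\|_{L^6}^{1/2}
+\|g/d\|_{L^2}^{1/2}\|g\|_{L^2}\|g\|_{L^6}^{1/2}\\
&\le C\big(a^{3/4}\D^{1/4}+a^{1/2}\D^{1/2}\big).
\end{align*}
Since $|v|h/d=m|g|$, Lemma~\ref{lem:weights} gives
\begin{equation}\label{cubic}
\int\big(|v|^2+|P_1|\big)|v|\frac hd
\le C\|m|v|^2\|_{L^{6/5}}\|g\|_{L^6}
\le C\big(a^{3/4}\D^{3/4}+a^{1/2}\D\big).
\end{equation}
For the terms containing $w$ we use the Cauchy--Schwarz inequality, the
bound $\|h^{1/2}P_2\|_{L^2}\le C\||w|g\|_{L^2}$ from
Lemma~\ref{lem:weights}, and then \eqref{form}:
\begin{equation}\label{linear}
\begin{split}
\int\big(|v||w|+|P_2|\big)|v|\frac hd+\int|v||\nabla v||w|h
&\le C\||w|g\|_{L^2}\D^{1/2}\\
&\le C\big(\delta_0^{1/2}\D+(ka\D)^{1/2}\big).
\end{split}
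\end{equation}
The right hand sides of \eqref{cubic} and \eqref{linear} are integrable
on $(0,S)$.

\subsection{Third step: the energy estimate}
Let $\chi\in C_c^\infty(B(0,2))$ satisfy $0\le\chi\le1$ and $\chi=1$ on
$B(0,1)$. For integers $R\ge1$ we use
$\psi(s,y)=\phi(\tau-s,y)\chi(y/R)$ in \eqref{PLEI}. By
Lemma~\ref{lem:test},
\[
\psi\le Ch,\qquad|\nabla\psi|\le C\frac hd,\qquad
\psi_s+\Delta\psi\le-c\,\frac h{d^2}\,\chi(y/R)+Ch\,\mathbf 1_{\{|y|\ge R\}} .
\]
Insert \eqref{cubic} and \eqref{linear}. Let $s_1\to0$, using
$v(s_1)\to v_0$ in $L^2_{loc}$, and then let $R\to\infty$. For almost
every $s\in(0,S)$ we get
\[
a(s)+\int_0^s\D\le Ca(0)+C\int_0^s
\Big((\delta_0^{1/2}+a^{1/2})\D+a^{3/4}\D^{3/4}+(ka\D)^{1/2}\Big).
\]
By Young's inequality there is an absolute constant $C_0\ge1$ such that
\begin{equation}\label{key}
a(s)+\frac34\int_0^s\D\le C_0a(0)
+C_0\int_0^s(\delta_0^{1/2}+a^{1/2})\D+C_0\int_0^s(a^2+k)a .
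\end{equation}

Put $a_*:=(8C_0)^{-2}$ and take $\delta_0\le a_*$. Let $s_*$ be the
largest number in $[0,S]$ such that $a\le a_*$ almost everywhere on
$(0,s_*)$. On that interval \eqref{key} gives
\[
a(s)+\frac12\int_0^s\D\le Y(s):=C_0a(0)+C_0\int_0^s(1+k)a .
\]
We have $a(0)\le C\delta_0e^{-K/\delta_0}$ and $1/\delta_0\ge C_0$. Hence
Gr\"onwall's lemma yields
\[
Y(s_*)\le C_0a(0)e^{C_0(K+3)}\le C\delta_0 .
\]
We decrease $\delta_0$ so that this is at most $a_*/2$.

Suppose $s_*<S$. In \eqref{key} we absorb the contribution of $(0,s_*)$
as before. For almost every $s>s_*$ this gives
$a(s)\le Y(s_*)+\int_{s_*}^sH$, with $H\in L^1(0,S)$. Then $a\le a_*$
almost everywhere on a longer interval, a contradiction. Therefore
$s_*=S$ and
\begin{equation}\label{diss}
\int_0^S\D\le C\delta_0 .
\end{equation}

\subsection{Conclusion of the proof}
On $Q^*_\rho(1,0)$ we have $d^2\le3\rho^2$, hence $h\ge c/\rho$. By
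\eqref{diss},
\[
\frac1\rho\iint_{Q^*_\rho(1,0)}|\nabla v|^2\le C\delta_0
\]
for all small $\rho$. The same quantity for $w$ tends to $0$ as
$\rho\to0$, because $w$ is smooth. If $\delta_0$ is small enough,
Lemma~\ref{lem:CKN} applies to $u=v+w$. This proves
Theorem~\ref{thm:gen}. \qed

\begin{proof}[Proof of Theorem \ref{thm:point}]
The H\"older, Gagliardo--Nirenberg and Young inequalities give
\[
\||w|g\|_{L^2}^2\le C_q\|w\|_{L^q}^2\|g\|_{L^2}^{4/r}\|\nabla g\|_{L^2}^{2-4/r}
\le\delta_0\|\nabla g\|_{L^2}^2+C_q'\|w\|_{L^q}^r\|g\|_{L^2}^2 .
\]
So \eqref{form} holds with $\int_0^Tk\le C_q'\K$. Any
$\delta\le\delta_0/(1+C_q')$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\bar x=0$ and $\gamma:=3/p-1\in(0,1/2]$, so that
$2p/(3-p)=2/\gamma$. By \eqref{small} and H\"older's inequality,
\[
\int_{B(x,\rho)}|v_0|^2
\le\varepsilon^2(|x|+\rho)^{2\gamma}|B(x,\rho)|^{1-2/p}
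\le C\varepsilon^2\rho\Big(1+\frac{|x|}\rho\Big)^{2\gamma},
\]
with $C$ independent of $p$. For $p=2$ the same bound follows from the
weaker assumption, since $B(x,\rho)\subset B(0,|x|+\rho)$. With
$\rho_j=2^j\sqrt t$ we obtain
\[
\E(t,x)\le C\sum_{j\ge0}\frac{2^{-j}}{\rho_j}\int_{B(x,\rho_j)}|v_0|^2
\le C\varepsilon^2\Big(1+\frac{|x|}{\sqrt t}\Big)^{2\gamma}.
\]
The aperture \eqref{aperture} is at least $1$. Thus on $\Pi_{\alpha,0}$
we have $\E\le C\varepsilon^2\alpha^\gamma=C\delta^2e^{-2\K/\delta}$.
This implies \eqref{E} once $C\delta\le1$.
\end{proof}

\section{Proof of Propositions \ref{prop:large} and \ref{prop:inf}}\label{sec:applproof}

\subsection*{Proof of Proposition \ref{prop:large}}
Let $\bar x=0$. If $|x|^2<\alpha t$, then
$t+|y|^2\le2(1+\alpha)(t+|x-y|^2)$, so
\[
\E(t,x)\le2(1+\alpha)\int\frac{\sqrt t\,|y|}{t+|y|^2}\,\frac{|v_0(y)|^2}{|y|}\,dy .
\]
By dominated convergence this tends to $0$ both as $t\to0$ and as
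$t\to\infty$. Theorem~\ref{thm:point} gives (1). Part (2) follows from
$\E(t,x)\le t^{-1/2}\|v_0\|_{L^2}^2$. \qed

\subsection*{Proof of Proposition \ref{prop:inf}}
In both cases $w$ is smooth for $t>0$ and belongs to $L^2_tL^\infty_x$;
see \cite[Section 5]{DL}. Proposition 5.3 of \cite{DL} and its proof
provide a suitable weak solution $u$ such that $u-w$ is in the energy
class and \eqref{press} holds. The local energy inequality for $u-w$
holds there down to $t=0$, so the datum is attained strongly in
$L^2_{loc}$. Hence $u$ is a perturbation of $w$. \qed

\section{Optimality}\label{sec:opt}

We quote two results.

\begin{theorem}[{\cite[Theorem 1.1]{OAI}, \cite[Corollary 1.3]{LR}}]\label{thm:OAI}
There are $F\in C_c^\infty((0,\infty)\times\RT)$ and a smooth solution
$(U,P_U)$ of \eqref{NS} on $[0,1)\times\RT$ with force $F$, such that $U$
and $P_U$ vanish for small $t$ and outside a fixed ball, and
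$\limsup_{t\to1}\|U(t)\|_{L^\infty}=\infty$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3(A)]{ABC}}]\label{thm:ABC}
There are a real divergence free $\bar U\in C_c^\infty(\RT)$, a nonzero
complex divergence free $\eta\in H^\infty$, and $\lambda\in\mathbb C$
with $\re\lambda>0$, such that
\[
\lambda\eta=\tfrac12(1+x\cdot\nabla)\eta+\Delta\eta
-\mathbb P\big((\bar U\cdot\nabla)\eta+(\eta\cdot\nabla)\bar U\big).
\]
\end{theorem}

The next lemma converts a large velocity difference between two solutions
into a singularity of just one of them.

\begin{lemma}\label{lem:trigger}
For every $\K>0$ there are $V,R>0$ with the following property. Let
$b_n\in C^\infty([0,3];H^\infty)$ be unforced solutions that converge,
with all derivatives and locally uniformly on $[0,3]\times\RT$, to a
constant vector $\xi$ with $|\xi|=V$. For all large $n$ there is
$f_n\in C_c^\infty((0,3)\times\RT)$ such that:
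\begin{enumerate}
\item the solution $w$ with force $f_n$ and zero datum belongs to
$C^\infty([0,\infty);H^\infty)\cap L^\infty_tL^3_x$ and has size $\K$;
\item the solution $u$ with force $f_n$ and datum $b_n(0)$ belongs to
$C^\infty([0,2);H^\infty)$ and is unbounded near a point $(2,x_*)$ with
$|x_*|\le R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend the fields of Theorem~\ref{thm:OAI} by zero to negative times, and
put $U^\xi(t,x):=U(t-1,x-\xi t)$. Define $P^\xi$ and $F^\xi$ in the same
way. For $t<2$,
\begin{equation}\label{moving}
\partial_tU^\xi+((\xi+U^\xi)\cdot\nabla)U^\xi-\Delta U^\xi=-\nabla P^\xi+F^\xi .
\end{equation}
For $0\le t<2$, $U^\xi(t)$ is supported in a ball $B(0,R)$ with $R$
depending only on $V$. Let $\chi\in C_c^\infty(\RT)$ equal $1$ on
$B(0,R)$. Let $\vartheta(t)$ be smooth, supported in $(0,3)$, and equal
to $1$ on $[1,2]$. The potential
\[
\Psi_n(t,x):=\int_0^1\sigma\,(b_n-\xi)(t,\sigma x)\times x\,d\sigma
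\]
satisfies $\curl\Psi_n=b_n-\xi$. So $z_n:=\vartheta\curl(\chi\Psi_n)$ is
divergence free, has support in a fixed compact set, and tends to $0$
with all derivatives. Moreover $b_n-z_n=\xi$ on $[1,2]\times B(0,R)$. The
field $b_n-z_n$ solves \eqref{NS}, with the pressure of $b_n$ and with
force
\[
G_n:=-\partial_tz_n+\Delta z_n-(b_n\cdot\nabla)z_n-(z_n\cdot\nabla)b_n+(z_n\cdot\nabla)z_n .
\]
We have $G_n\to0$ in $L^1_tH^2_x$. Set
\[
f_n:=G_n+\vartheta F^\xi,\qquad u:=b_n-z_n+U^\xi .
\]
The fields $U^\xi$ and $F^\xi$ vanish for $t\le1$, and $b_n-z_n=\xi$ on
the support of $U^\xi$. By \eqref{moving}, $u$ solves \eqref{NS} on
$[0,2)$ with force $f_n$. It equals $\xi+U^\xi$ on $[1,2)\times B(0,R)$,
so (2) follows by compactness of the closed ball.

For (1) we use the norm
$\|w\|_X:=\|w\|_{L^\infty_tH^2_x}+\|\nabla w\|_{L^2_tH^2_x}$ on
$(0,\infty)$. It controls the norms of $L^2_tL^\infty_x$ and
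$L^\infty_tL^3_x$, and hence that of $L^r_tL^q_x$. Let
$Lf:=\int_0^te^{(t-s)\Delta}\mathbb Pf(s)\,ds$. The energy estimate for
the heat equation and the product estimate in $H^2$ give
\[
\|Lf\|_X\le C\|f\|_{L^1_tH^2_x},\qquad
\|L\nabla\cdot(w\otimes w')\|_X\le C\|w\otimes w'\|_{L^2_tH^2_x}\le C\|w\|_X\|w'\|_X .
\]
If $\|Lf_n\|_X$ is small, the contraction principle gives a global
solution with $\|w\|_X\le2\|Lf_n\|_X$. It is smooth by propagation of
regularity. Since $\|LG_n\|_X\to0$, it remains to show that
$L(\vartheta F^\xi)$ is small in $X$ for large $V$.

Write $\vartheta F^\xi=F_1(t,x-\xi t)$, where
$F_1\in C_c^\infty((0,3)\times\RT)$ does not depend on $\xi$. The spatial
Fourier transform of $L(\vartheta F^\xi)$ at frequency $\nu$ is
\[
\int_0^te^{-(t-s)|\nu|^2}e^{-is\,\xi\cdot\nu}\,\widehat{\mathbb PF_1}(s,\nu)\,ds .
\]
We estimate it directly, and also after integrating the oscillating
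factor by parts in $s$. For every $N$ it is bounded by
\[
C_N\langle\nu\rangle^{-N}e^{-(t-3)_+|\nu|^2}\min\big(1,|\xi\cdot\nu|^{-1}\big).
\]
By Plancherel's theorem,
\[
\|L(\vartheta F^\xi)\|_X^2
\le C\int\langle\nu\rangle^{-4}\min\big(1,|\xi\cdot\nu|^{-2}\big)\,d\nu\le\frac CV .
\]
Choosing first $V$ and then $n$ large proves (1).
\end{proof}

In what follows, a smooth solution $u$ that blows up is continued as a
suitable weak solution in the energy class. It is then a perturbation of
$w$, and the blowup point is singular.

The upper bounds \eqref{upper} reduce to the construction of one example.

\begin{lemma}\label{lem:reduce}
Let $w$ be a reference solution of size $\K$, and let $u$ be a
perturbation of $w$ for which $(1,0)$ is singular. If $v_0\in H^1$, then
\eqref{upper} holds for every
\begin{equation}\label{Lambda}
\Lambda\ge C_*\Big(\|v_0\|_{L^2}+\|v_0\|_{L^2}^{1/2}\|\nabla v_0\|_{L^2}^{1/2}\Big),
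\end{equation}
where $C_*$ is an absolute constant. If $f=0$, it holds for $\alpha_*^0$.
\end{lemma}

\begin{proof}
By the Sobolev and Hardy inequalities we can choose $C_*$ so that
$\|v_0\|_{L^2}$, $\|v_0\|_{L^3}$ and $\||x|^{-1/2}v_0\|_{L^2}$ are all at
most $\Lambda$. With $\gamma=3/p-1$, H\"older's inequality gives
\[
\||x-\bar x|^{-\gamma}v_0\|_{L^p}
\le\||x-\bar x|^{-1/2}v_0\|_{L^2}^{2\gamma}\,\|v_0\|_{L^3}^{1-2\gamma}.
\]
If $\varepsilon\ge\Lambda$, then \eqref{small} holds with $\bar x=0$, and
$(1,0)$ lies in every $\Pi_{\alpha,0}$.

If $\varepsilon<\Lambda$, let $D:=(\Lambda/\varepsilon)^{1/\gamma}$. The
mean of $|x-\bar x|^{-1}$ over the sphere $|\bar x|=D$ is
$1/\max(|x|,D)\le1/D$. So some $\bar x$ on this sphere satisfies
$\||x-\bar x|^{-1/2}v_0\|_{L^2}^2\le\Lambda^2/D$. Then \eqref{small}
holds, and $(1,0)\in\Pi_{\alpha,\bar x}$ for every $\alpha>D^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:opt}}

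\subsubsection*{Idea of the proof}
The difference of two solutions with the same force solves the equation
linearized at their mean. We take the unstable flow of
Theorem~\ref{thm:ABC} as the mean. The difference then grows to any
prescribed amplitude, at a cost in $\K$ that is logarithmic in the
amplification. Finally we bring $w$ to rest and apply
Lemma~\ref{lem:trigger}.

\subsubsection*{First step: amplification}
Multiplying $\eta$ by $i$ if necessary, we may assume that
$e:=\re\eta(x_0)\ne0$ at some point $x_0$. Define
\[
\bar u(t,x):=\frac1{\sqrt t}\,\bar U\Big(\frac x{\sqrt t}\Big),\qquad
\tilde u(t,x):=\frac1{\sqrt t}\re\Big(t^\lambda\eta\Big(\frac x{\sqrt t}\Big)\Big).
\]
By Theorem~\ref{thm:ABC},
$\partial_t\tilde u-\Delta\tilde u+\mathbb P((\bar u\cdot\nabla)\tilde u+(\tilde u\cdot\nabla)\bar u)=0$.
In particular $\tilde u\in C^\infty((0,\infty);H^\infty)$. Let $\varsigma$
be a smooth function equal to $1$ on $(-\infty,0]$ and to $0$ on
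$[1/2,\infty)$. For large $A$ set
\[
w:=\varsigma\big(A^2(t-1)\big)\Big(\bar u-\frac A2\tilde u\Big),\qquad
f:=\partial_tw+(w\cdot\nabla)w-\Delta w .
\]
A divergence free field $u=w+v$ solves \eqref{NS} with this force if
\begin{equation}\label{diff}
\partial_tv-\Delta v+\mathbb P\big((v\cdot\nabla)v+(w\cdot\nabla)v+(v\cdot\nabla)w\big)=0 .
\end{equation}
For $0<t\le1$ the field $v:=A\tilde u$ solves \eqref{diff}, because the
terms quadratic in $A$ cancel. This is Golovkin's trick \cite{DM}.

\subsubsection*{Second step: the singularity}
We continue $v$ beyond $t=1$ by solving \eqref{diff}. For $t\ge1$ we have
$\|w(t)\|_{H^m}\le C_mA$, and $v(1)=A\re\eta$. For $m\ge3$ the energy
estimate reads
\[
\frac d{dt}\|v\|_{H^m}\le C_m\big(\|v\|_{H^3}+\|w\|_{H^{m+1}}\big)\|v\|_{H^m}.
\]
So $v$ exists on $[1,1+c/A]$, and there $\|v\|_{H^m}\le C_mA$ and
$\|\partial_tv\|_{H^m}\le C_mA^2$ for all $m$. From the time
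$t_A:=1+A^{-2}$ on, $w$ and $f$ vanish and $v$ is an unforced solution.
Differentiating its equation gives
$\|\partial_t^jv\|_{H^m}\le C_{j,m}A^{j+1}$ on $[t_A,1+c/A]$. Also
$v(t_A,x_0)=Ae+O(1)$.

Let $V$ be given by Lemma~\ref{lem:trigger} for the size $1$, and put
\[
\ell:=\frac V{A|e|},\qquad b_A(s,y):=\ell\,v(t_A+\ell^2s,x_0+\ell y).
\]
For large $A$ this is an unforced solution on $[0,3]$. We have
$|\partial_s^j\nabla^mb_A|\le C_{j,m}A^{-j-m}$ and $b_A(0,0)\to Ve/|e|$.
Hence Lemma~\ref{lem:trigger} applies. We fix one large $A$. For
$t\ge t_A$ we replace $f$, $w$, $u$ by the fields of the lemma, scaled
back. The new force vanishes near $t_A$, so all fields are smooth across
$t_A$.

We now have a force $f$ and two solutions for $t>0$. The solution $w$ is
smooth and global, with $\int_1^\infty\|w\|_{L^q}^r\,dt<\infty$. The
solution $u$ has a singular point $(T_*,x_*)$ with $1<T_*<2$.

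\subsubsection*{Conclusion of the proof}
We take a time $t_0\in(0,1/2]$ as the initial time. The constants below
do not depend on $t_0$. By scaling, $\|w(t)\|_{L^q}^r\le C/t$ for
$t\le1$, and
\[
\int_{t_0}^\infty\|w\|_{L^q}^r\,dt\le C_1\log\frac1{t_0},\qquad
\|v(t_0)\|_{L^2}\le Ct_0^{\re\lambda+\frac14},\qquad
\|\nabla v(t_0)\|_{L^2}\le Ct_0^{\re\lambda-\frac14}.
\]
Since $1/2\le T_*-t_0\le2$, moving the singular point to $(1,0)$ by
\eqref{scaling} changes the last two bounds only by a bounded factor. For
large $\K$ choose $t_0=e^{-\K/C_1}$. Then $w$ has size $\K$, and the
right hand side of \eqref{Lambda} is at most
$Ct_0^{\re\lambda}\le e^{-c\K}$, with $c=\re\lambda/(2C_1)$.
Lemma~\ref{lem:reduce} proves the theorem for $\K\ge\K_0$.

For arbitrary $\K>0$, take $t=1$ as the initial time. Repeat the second
step with $w=0$, $f=0$ and $v(1)=A\re\eta$, and use
Lemma~\ref{lem:trigger} for the size $\K$. After rescaling,
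Lemma~\ref{lem:reduce} gives a finite $\Lambda(\K)$. \qed

\begin{remark}
As $t_0\to0$ the reference solutions above stay bounded in
$L^\infty_tL^3_x$, while $v_0\to0$ in $L^2\cap L^3$. So, when forces are
allowed, Theorem~\ref{thm:main} has no analogue at the endpoint
$(r,q)=(\infty,3)$. For the same reason $\delta_0$ in \eqref{form} cannot
be replaced by an arbitrary constant.
\end{remark}

\subsection{Proof of Theorem \ref{thm:kernel}}

\subsubsection*{Idea of the proof}
A vortex ring of unit radius and speed $A$ has energy of order $A^2$. It
survives for a time of order one, and so travels a distance of order $A$.
We prove this with the classical identity for the motion of the centre of
a ring \cite[Art.\ 162]{Lamb}; see \cite{GJZ} for recent results on the
propagation of inviscid rings. On arrival we apply
Lemma~\ref{lem:trigger}.

\subsubsection*{First step: bounds for the ring}
Let $(\rr,\Theta,x_3)$ be cylindrical coordinates. Fix a nonzero
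axisymmetric $\zeta_0\in C_c^\infty(\RT)$ with $\zeta_0\ge0$. Let
$b_0\in H^\infty$ be the divergence free field with
$\curl b_0=\rr\zeta_0e_\Theta$. The vorticity has zero integral, so
$|b_0|\le C\langle x\rangle^{-3}$.

Let $b$ be the unforced solution with datum $Ab_0$, $A\ge1$. We use the
following standard facts \cite{UY,FS}. The solution is global, smooth and
axisymmetric without swirl. Its vorticity is $\omega e_\Theta$, with
$\omega=\partial_3b_\rr-\partial_\rr b_3=\rr\zeta\ge0$, and it decays
rapidly in space. The function $\zeta$ solves
\begin{equation}\label{zeta}
\partial_t\zeta+b\cdot\nabla\zeta=\Delta\zeta+\frac2\rr\,\partial_\rr\zeta .
\end{equation}
The norms $\|\zeta\|_{L^1}$ and $\|\zeta\|_{L^\infty}$ do not increase,
and $\int\rr^2\zeta\,dx$ is conserved.

With constants independent of $A$ and $t$, it follows that
\begin{equation}\label{omega}
\omega\le CA\rr,\qquad\int(1+\rr)\,\omega\,dx\le CA,\qquad\|\omega\|_{L^2}\le CA .
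\end{equation}
By the Biot--Savart law,
$\|b\|_{L^{5/3}}\le C\|\omega\|_{L^{15/14}}\le CA$. By the energy
identity, $\|b(t)\|_{L^2}^2\ge cA^2$ on an interval $[0,t_1]$ independent
of $A$. We also claim that
\begin{equation}\label{decay}
|b|\le CA(1+\rr)^{-1/2}.
\end{equation}
Indeed, let $N=1+\rr(x)$ and $\rho\le N/4$. Then
\[
\int_{B(x,\rho)}\omega\le CA\min(N\rho^3,N^{-2}\rho).
\]
The first bound follows from $\omega\le CA\rr$, and it implies the second
if $\rr(x)\le1$. If $\rr(x)\ge1$, the ball lies in $\{\rr\ge N/4\}$ and
subtends an angle at most $C\rho/N$. The second bound then follows from
axisymmetry and \eqref{omega}. Summing over dyadic $\rho\le N/4$ in the
Biot--Savart integral gives
\[
|b(x)|\le CA\sum_\rho\min(N\rho,N^{-2}\rho^{-1})+CAN^{-2}\le CAN^{-1/2}.
\]

\subsubsection*{Second step: the ring travels}
Let $\varphi(x_3)$ be smooth, with $\varphi'$ and $\varphi''$ bounded,
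and put $Z_\varphi:=\int\varphi\,\rr^2\zeta\,dx$. Integration by parts
and $\nabla\cdot b=0$ give the identities
\begin{equation}\label{ids}
2\int\varphi\,b_\rr\,\omega=\int\varphi'(b_3^2-b_\rr^2),\qquad
\int\rr\,b_3\,\omega=\int b_3^2 .
\end{equation}
From \eqref{zeta} and the first identity,
\begin{equation}\label{virial}
\dot Z_\varphi=\int\varphi'\rr\,b_3\,\omega+\int\varphi'(b_3^2-b_\rr^2)+\int\varphi''\rr\,\omega .
\end{equation}
Since $b_\rr=-e_\Theta\cdot\partial_3(-\Delta)^{-1}(\omega e_\Theta)$,
symmetrization gives
\[
\int x_3\,b_\rr\,\omega
=\frac1{8\pi}\iint\frac{(x_3-x_3')^2}{|x-x'|^3}\cos(\Theta-\Theta')\,\omega(x)\omega(x')\,dx\,dx' .
\]
This is nonnegative, because $|x-x'|^{-3}$ is an increasing function of
$\cos(\Theta-\Theta')$. By \eqref{ids}, $\int b_3^2\ge\int b_\rr^2$. For
$\varphi=x_3$ we thus get $\dot Z_{x_3}\ge\int b_3^2\ge cA^2$ on
$[0,t_1]$. As $|Z_{x_3}(0)|\le CA$, for large $A$ we have
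$Z_{x_3}(t_1)\ge c_1A^2$.

Now take $\varphi=\beta A\,\Phi(x_3/(\beta A))$. Here $\Phi$ is smooth,
$\Phi=0$ on $(-\infty,1]$, $0\le\Phi'\le1$, $\Phi''$ is bounded, and
$\Phi(\sigma)\ge\sigma-2$. We fix $\beta>0$ so small that
\[
Z_\varphi(t_1)\ge Z_{x_3}(t_1)-2\beta A\int\rr\,\omega\ge\frac{c_1}2A^2 .
\]
For large $A$ we have $Z_\varphi(0)=0$. Let
$\Sigma(t):=\sup_{x_3\ge\beta A}|b(t,x)|$, so that $\Sigma\le CA$. By
\eqref{virial} and \eqref{omega},
\[
\dot Z_\varphi\le CA\Sigma+\Sigma^{1/3}\|b\|_{L^{5/3}}^{5/3}+C
\le CA^2(\Sigma/A)^{1/3}+C .
\]
Therefore $\int_0^{t_1}(\Sigma/A)^{1/3}dt\ge c$ for large $A$. Since
$\Sigma/A$ is bounded, there are $t_2>0$ independent of $A$, times
$t_A\in[t_2,t_1]$, and points $x_A$ such that
\[
|x_A|\ge\beta A,\qquad|b(t_A,x_A)|\ge cA .
\]
By \eqref{decay}, $\rr(x_A)\le C$.

\subsubsection*{Conclusion of the proof}
Let $V$ be given by Lemma~\ref{lem:trigger} for the size $\K$. Put
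$\ell:=V/|b(t_A,x_A)|$, which is comparable to $1/A$, and
\[
b_A(s,y):=\ell\,b(t_A+\ell^2s,x_A+\ell y).
\]
For large $A$ these are uniformly bounded mild solutions on $[-1,3]$.
Such solutions have uniformly bounded derivatives of every order on
$[0,3]$, and their limits are mild solutions \cite[Section 4]{KNSS}. So a
subsequence converges with all derivatives, locally uniformly, to a
bounded mild solution. By \eqref{omega},
$|\curl b_A|\le C\ell^2A(1+\ell|y|)\to0$. The limit is thus bounded and
harmonic in $y$, hence independent of $y$. By Duhamel's formula it is
independent of $s$ too. It is a constant vector of length $V$.

Take $f=0$, $w=0$ and $u=b$ up to the time $t_A$, and continue with the
fields of Lemma~\ref{lem:trigger}, scaled back. Then $w$ is global of
size $\K$. For large $A$, $u$ has a singular point $(t_*,x_*)$ with
$t_2\le t_*\le2t_1$ and $|x_*|\ge\beta A/2$. After this point is moved to
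$(1,0)$ by \eqref{scaling}, the integral in the statement equals
\[
\frac{A^2}{\sqrt{t_*}}\int\kappa\Big(\frac{|y-x_*|}{\sqrt{t_*}}\Big)|b_0(y)|^2\,dy .
\]
The region $|y|\le\beta A/4$ contributes at most
$CA^2\sup_{\rho\ge cA}\kappa(\rho)$, which tends to $0$. The remaining
region contributes at most $CA^2\int_{|y|\ge\beta A/4}|y|^{-6}dy\le C/A$.
\qed

\subsection{Proof of Theorem \ref{thm:unforced}}
For the first assertion take $w=0$ and $u_0=U(0)$. Move the singular
point to $(1,0)$ and apply Lemma~\ref{lem:reduce}.

Assume now \eqref{typeI}. For $0<\sigma\le T_*/4$ let $w:=U$ on
$(0,T_*-\sigma)$. This is a reference solution of size
$\K=M^r\log(T_*/\sigma)$. Let $u$ be a Leray solution with datum
$U(2\sigma)$. It agrees with $U(\cdot+2\sigma)$ before the time
$T_*-2\sigma$, so $(T_*-2\sigma,x_*)$ is singular for $u$. Moreover
\[
\|v_0\|_{H^1}=\|U(2\sigma)-U(0)\|_{H^1}\le C\sigma=CT_*e^{-\K/M^r}.
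\]
Moving the singular point to $(1,0)$ changes this bound by a factor that
is bounded independently of $\sigma$. Lemma~\ref{lem:reduce} gives the
result with $c=1/(2M^r)$. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:LEI}]
Since $w$ is smooth, \eqref{LEI} is an equality for $w$, and we may
multiply the equation for $u$ by $w$. In the sense of distributions,
\begin{multline*}
(\partial_t-\Delta)(u\cdot w)+2\nabla u:\nabla w
+((u\cdot\nabla)u)\cdot w+((w\cdot\nabla)w)\cdot u\\
+\nabla\cdot(P_uw+P_wu)=f\cdot(u+w).
\end{multline*}
Add the relations \eqref{LEI} for $u$ and for $w$, and subtract twice
this identity. The force cancels, and we get
\[
(\partial_t-\Delta)|v|^2+2|\nabla v|^2
+\nabla\cdot\big(|v|^2(v+w)+2Pv\big)+2((v\cdot\nabla)w)\cdot v\le0 .
\]
Test this with $\psi$ times smooth approximations of the indicator
function of $(s_1,s_2)$, where $s_1,s_2$ are Lebesgue points of
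$\int|v|^2\psi$. Then use
\[
-\int((v\cdot\nabla)w)\cdot v\,\psi
=\int((v\cdot\nabla)v)\cdot w\,\psi+\int(v\cdot w)\,v\cdot\nabla\psi
\]
and take absolute values. A function of time in $P$ does not contribute,
because $\int v\cdot\nabla\psi=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
Let $W$ be either $h$ or $m^{6/5}=d^{-9/5}(1+d)^{-3/5}$, viewed as a
function of $\varrho=|y|$. It is nonincreasing. Also
$\varrho^{12/5}W(\varrho)$ is nondecreasing, because $\varrho/d$ and
$\varrho/(1+d)$ are. Consider a ball $B=B(x,\rho)$. If $|x|\ge2\rho$, the
values of $W$ on $B$ differ by a factor at most $3^{12/5}$. Otherwise
$B\subset B(0,3\rho)$ and, since $12/5<3$,
\[
\frac1{|B|}\int_BW\le\frac{W(3\rho)}{|B|}\int_{B(0,3\rho)}
\Big(\frac{3\rho}{|y|}\Big)^{12/5}dy\le C\,W(3\rho)\le C\inf_BW .
\]
So $W$ is a Muckenhoupt $A_1$ weight, with a constant independent of
$\theta$. The Riesz transforms are bounded on $L^p(W\,dy)$,
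$1<p<\infty$, with a norm depending only on $p$ and on that constant
\cite{CF}.
\end{proof}

\end{document}
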